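\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\title[A short proof of eigenvalue sum bounds]{A short proof of the eigenvalue sum bound for Schr\"odinger operators with complex radial potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cuenin and Keedle-Isack on eigenvalue sums of $-\Delta+V$ for complex radial $V\in L^q(\R^d)$, $\frac{d+1}{2}<q<d$. It rests on an elementary pointwise bound for the Green's function at fixed angular momentum. Young's inequality turns this bound into the required Schatten estimate for the resolvent, including the endpoint exponent, and Schwarz's lemma does the rest. No epsilon removal, interpolation or large-order asymptotics of Bessel functions is needed.
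\end{abstract}
\maketitle

\section{Introduction and main results}
Let $d\geq2$ and let $V\in L^q(\R^d)$, $d/2<q<\infty$, be complex-valued. The operator $H=-\Delta+V$ on $L^2(\R^d)$ is defined by its sectorial form. Outside $[0,\infty)$ its spectrum is made up of isolated eigenvalues $z_j$, which we repeat according to algebraic multiplicity. We write $\delta(z):=\dist(z,[0,\infty))$.

\subsection{Bounds for single eigenvalues}
The inequality
\begin{equation}\label{single}
|z_j|^{q-\frac d2}\leq C_{q,d}\int_{\R^d}|V|^q\,\rd x
\end{equation}
was conjectured for $q\leq d$ by Laptev--Safronov \cite{LS}, following the one-dimensional result of Abramov--Aslanyan--Davies \cite{AAD}. Frank \cite{F1} established it for $q\leq\frac{d+1}{2}$, and B\"ogli--Cuenin \cite{BC} showed that it is false for larger $q$. For radial potentials, Frank--Simon \cite{FSi} extended it to all $q<d$, using the Bessel function estimates of Barcel\'o--Ruiz--Vega \cite{BRV}.

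\subsection{Bounds for eigenvalue sums}
Lieb--Thirring inequalities for complex potentials go back to Frank--Laptev--Lieb--Seiringer \cite{FLLS} and Demuth--Hansmann--Katriel \cite{DHK}. For $q\leq\frac{d+1}{2}$, Frank--Sabin \cite{FSa} controlled sums in which $\delta(z_j)$ appears to the first power. For larger $q$, the bounds of Frank \cite{F3} involve a higher power. Cuenin and Keedle-Isack \cite{CK} discovered that the first power persists up to $q<d$ when $V$ is radial.

\subsection{Main results}
Our purpose is to give a simpler proof of that result. From now on,
\begin{equation}\label{exponents}
d\geq2,\qquad \frac{d+1}{2}<q<d,\qquad p_0:=\frac{(d-1)q}{d-q}.
\end{equation}
Note that $p_0>d+1$ and $p_0(\frac dq-1)=d-1$. Constants implicit in $\lesssim$ depend only on $d,q,p$.

\begin{theorem}[{\cite[Theorem 1]{CK}}]\label{thm:sums}
Assume \eqref{exponents} and let $p>p_0$. If $V\in L^q(\R^d)$ is radial, then
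\begin{equation}\label{sums}
\Big(\sum_j\delta(z_j)|z_j|^{p(1-\frac{d}{2q})-1}\Big)^{q/p}\leq C_{p,q,d}\int_{\R^d}|V|^q\,\rd x.
\end{equation}
Consequently, any subsequence of $(z_j)$ that converges to a point of $(0,\infty)$ has summable imaginary parts.
\end{theorem}

Like \cite{FSa,F3,CK}, we view the eigenvalues as zeros of a regularized determinant, an approach that originates in \cite{DK,BGK,DHK}. The growth of the determinant is governed by the following estimate, which is where the difficulty lies.

\begin{theorem}\label{thm:resolvent}
Assume \eqref{exponents}. If $W_1,W_2\in L^{2q}(\R^d)$ are radial and $z\in\C\setminus[0,\infty)$, then
\begin{equation}\label{resolvent}
\|W_1(-\Delta-z)^{-1}W_2\|_{\Sch^{p_0}}\leq C_{q,d}\,|z|^{\frac{d}{2q}-1}\|W_1\|_{L^{2q}}\|W_2\|_{L^{2q}}.
\end{equation}
\end{theorem}

\begin{remark}
i) In \cite[Theorem 2]{CK} this bound appears with $\Sch^p$, $p>p_0$. It is derived there from a spectral measure estimate, which rests on \cite{BRV}. The passage to the resolvent loses a logarithm, which is then removed by means of Tao's sparse decompositions \cite{T}. We estimate the resolvent kernel directly, so no loss occurs and $p=p_0$ is allowed.

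\smallskip
ii) The closest earlier argument is that of Frank--Simon \cite[Section 4]{FSi}, who follow \cite{BRV}. From them we take the separation of variables, the use of the explicit Green's function, and the Phragm\'en--Lindel\"of reduction to real energies. We replace their uniform Bessel function estimates by Theorem \ref{thm:green} below, and their supremum over angular momenta by a sum.

\smallskip
iii) For $p>p_0$ one could also interpolate between the Schatten bound of \cite[Theorem 12]{FSa} and the operator norm bound of \cite{FSi}, but this would import the proofs of both. We use neither, nor the theorem of Borichev--Golinskii--Kupin \cite{BGK}. Apart from textbook material, we quote only the Birman--Schwinger principle.

\smallskip
iv) Bounded multipliers preserve Schatten classes, so in \eqref{resolvent} one may take arbitrary $W_1,W_2$ on the left and radial majorants on the right. Hence our proof of \eqref{sums} applies to non-radial $V$, with $|V(x)|$ replaced by $\operatorname{ess\,sup}_{|y|=|x|}|V(y)|$. This extension is asked for in \cite[Remark 1 v)]{CK}.
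\end{remark}

\section{Green's function estimate}

\subsection{Separation of variables}
Write $z=k^2$ with $k\in\C_+:=\{\im k>0\}$. Expansion in spherical harmonics identifies $-\Delta$ with the orthogonal sum of the Friedrichs realizations of
\[
L_\nu=-\frac{\rd^2}{\rd r^2}+\frac{\nu^2-\frac14}{r^2}\quad\text{on }L^2(0,\infty),\qquad \nu\in\tfrac{d-2}{2}+\N_0,
\]
where $L_\nu$ occurs $N_\nu\lesssim(1+\nu)^{d-2}$ times. We have $\nu\geq\frac12$, except for a single summand with $\nu=0$ when $d=2$. The kernel of $(L_\nu-z)^{-1}$ is symmetric in $r,s$ and is given by
\begin{equation}\label{kernel}
G_\nu(r,s;z)=\I\sqrt{rs}\,u(kr)h(ks),\qquad 0<r\leq s,
\end{equation}
where $u:=\sqrt{\pi/2}\,J_\nu$ and $h:=\sqrt{\pi/2}\,H^{(1)}_\nu$.

Besides Bessel's equation and the power series of $J_\nu$, we use the following classical facts \cite[\S\S10.5, 10.7, 10.9, 10.11, 10.17]{NIST}. For $r>0$ we have $u(r)=\re h(r)$, the Wronskian identity
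\begin{equation}\label{wronskian}
r\big(u(r)h'(r)-u'(r)h(r)\big)=\I,
\end{equation}
and Nicholson's formula
\begin{equation}\label{nicholson}
|h(r)|^2=\frac4\pi\int_0^\infty K_0(2r\sinh t)\cosh(2\nu t)\,\rd t,
\end{equation}
where $K_0(x)=\int_0^\infty\e^{-x\cosh\theta}\,\rd\theta$. The boundary values from $\C_+$ satisfy $|u(-r)|=|u(r)|$ and $|h(-r)|=|h(r)|$. Finally, for \emph{fixed} $\nu$ and $\im\zeta\geq0$,
\begin{equation}\label{fixed}
\begin{aligned}
|u(\zeta)|&\leq C_\nu|\zeta|^{\nu},& |h(\zeta)|&\leq C_\nu|\zeta|^{-\nu} &&(0<|\zeta|\leq1),\\
|u(\zeta)|&\leq C_\nu|\zeta|^{-\frac12}\e^{\im\zeta},\quad& |h(\zeta)|&\leq C_\nu|\zeta|^{-\frac12}\e^{-\im\zeta}\quad&&(|\zeta|\geq1),
\end{aligned}
\end{equation}
with $\log(2/|\zeta|)$ in place of $|\zeta|^{-\nu}$ if $\nu=0$.

\subsection{The pointwise bound}
The next theorem says that $G_\nu$ is bounded by its WKB amplitude, even if the turning point $\nu$ is moved to a nearby point $\mu$. This freedom will let us replace the sum over $\nu$ by an integral over $\mu$, in which the singularity at the turning point is harmless.

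\begin{theorem}\label{thm:green}
Let $\nu\geq\frac12$ and $\nu\leq\mu\leq\nu+\frac13$. Then, for $r,s>0$ and $z\in\C\setminus[0,\infty)$,
\begin{equation}\label{green}
|G_\nu(r,s;z)|\leq 2\,\Big|z-\frac{\mu^2}{r^2}\Big|^{-\frac14}\,\Big|z-\frac{\mu^2}{s^2}\Big|^{-\frac14}.
\end{equation}
\end{theorem}

\begin{proof}
The assumptions imply $\mu\leq2\nu$ and $\mu^2<\nu(\nu+1)$. Put $\omega(r):=\frac{\nu}{\mu}|r^2-\mu^2|^{1/2}$.

\emph{Step 1: $r>\mu$.} Since $K_0$ is decreasing, \eqref{nicholson} shows that $|h|$ is decreasing on $(0,\infty)$. Using $\sinh t\geq t$, we also get, for $r>\nu$,
\[
|h(r)|^2\leq\frac2\pi\int_0^\infty K_0(rt)\cosh(\nu t)\,\rd t
=\frac2\pi\int_0^\infty\frac{r\cosh\theta\,\rd\theta}{r^2\cosh^2\theta-\nu^2}
=\frac{1}{\sqrt{r^2-\nu^2}}.
\]
Therefore
\begin{equation}\label{outer}
\omega|h|^2\leq1\quad\text{on }[\mu,\infty).
\end{equation}

\emph{Step 2: $r<\mu$.} Let $m:=ru'/u$. We claim that $u>0$ and $m>\omega$ on $(0,\mu)$. This holds for small $r$, because
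\[
m(r)=\nu-\frac{r^2}{2(\nu+1)}+O(r^4),\qquad \omega(r)=\nu-\frac{\nu r^2}{2\mu^2}+O(r^4).
\]
As long as it holds, $u$ increases. So at a first point $r<\mu$ of failure we would have $u>0$, $m=\omega$ and $(m-\omega)'\leq0$. But Bessel's equation reads $rm'=\nu^2-r^2-m^2$, and $0<\omega\leq\nu$, so at that point
\[
r(m-\omega)'=\nu^2-r^2-\omega^2+\frac{\nu^2r^2}{\mu^2\omega}\geq r^2\Big(\frac{\nu(\nu+1)}{\mu^2}-1\Big)>0.
\]
This proves the claim. Since $|h|$ decreases, $\re(h'/h)\leq0$, and \eqref{wronskian} yields
\begin{equation}\label{inner}
\frac{1}{u|h|}=\Big|m-\frac{rh'}{h}\Big|\geq m>\omega\quad\text{on }(0,\mu).
\end{equation}

\emph{Step 3: real arguments.} We show that
\begin{equation}\label{real}
\omega(r)\,\omega(s)\,|u(r)h(s)|^2\leq1,\qquad 0<r\leq s.
\end{equation}
As $|u|\leq|h|$, the bounds \eqref{outer} and \eqref{inner} give $\omega u^2\leq1$ on all of $(0,\infty)$. Together with \eqref{outer}, this settles the case $s\geq\mu$. If $s<\mu$, then $0<u(r)\leq u(s)$ and $|h(s)|\leq|h(r)|$. Thus $|u(r)h(s)|^2\leq u(r)|h(r)|\cdot u(s)|h(s)|$, and \eqref{inner} applies.

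\emph{Step 4: complex arguments.} Fix $r\leq s$ and set
\[
F(k):=(k^2r^2-\mu^2)(k^2s^2-\mu^2)\big(u(kr)h(ks)\big)^4.
\]
This function is analytic in $\C_+$ and continuous up to $\R\setminus\{0\}$. It is bounded, since by \eqref{fixed} the product $u(kr)h(ks)$ is $O(1)$ as $k\to0$ and $O(|k|^{-1})$ as $k\to\infty$. For $k>0$, \eqref{real} gives $|F(-k)|=|F(k)|\leq(\mu/\nu)^4\leq16$. By the Phragm\'en--Lindel\"of principle, $|F|\leq16$ in $\C_+$. In view of \eqref{kernel}, this is \eqref{green}.
\end{proof}

\begin{remark}
The bound on $|h|$ in Step 1 is classical \cite[\S13.74]{W}. The bound on $m$ in Step 2 is a known consequence of the Tur\'an-type inequality of Sz\'asz \cite{Sz}; see \cite{BP}. We have included their proofs for completeness.
\end{remark}

\section{Resolvent estimates}

\subsection{Proof of Theorem \ref{thm:resolvent}}
After rescaling and normalizing, we have $|z|=1$ and $\|W_1\|_{L^{2q}}=\|W_2\|_{L^{2q}}=1$. Write $W_i(x)=w_i(|x|)$ and $v:=|w_1|^2+|w_2|^2$, so that
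\begin{equation}\label{normalization}
\int_0^\infty v(r)^qr^{d-1}\,\rd r\lesssim1.
\end{equation}
The operator $W_1(-\Delta-z)^{-1}W_2$ is bounded by Sobolev's inequality. It is the orthogonal sum of the operators $T_\nu$ with kernels $w_1(r)G_\nu(r,s;z)w_2(s)$, each taken $N_\nu$ times. Since $p_0\geq2$, the $\Sch^{p_0}$ norm is at most the Hilbert--Schmidt norm, and it is enough to prove
\begin{equation}\label{goal}
\sum_\nu N_\nu\|T_\nu\|_{\Sch^2}^{p_0}\lesssim1.
\end{equation}

Let $\nu\geq\frac12$. Theorem \ref{thm:green} and the inequality $|z-\mu^2/r^2|\geq|1-\mu^2/r^2|$ give\footnote{Restricted to $r>\mu$, the integral defining $A(\mu)$ is the one in the radial Mizohata--Takeuchi condition of \cite{BRV}.}
\[
\|T_\nu\|_{\Sch^2}\leq2A(\mu)\quad\text{for all }\mu\in[\nu,\nu+\tfrac13],\qquad
A(\mu):=\int_0^\infty\frac{v(r)\,r\,\rd r}{|r^2-\mu^2|^{1/2}}.
\]
We take the $p_0$-th power and average over $\mu$. The intervals $[\nu,\nu+\frac13]$ are disjoint, and $N_\nu\lesssim\mu^{d-2}$ on them. Hence
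\begin{equation}\label{average}
\sum_{\nu\geq1/2}N_\nu\|T_\nu\|_{\Sch^2}^{p_0}\lesssim\int_0^\infty A(\mu)^{p_0}\mu^{d-2}\,\rd\mu
=\int_0^\infty\big(\mu^{\frac dq-1}A(\mu)\big)^{p_0}\,\frac{\rd\mu}{\mu}.
\end{equation}
The function in brackets is a convolution on the multiplicative group $(0,\infty)$:
\[
\mu^{\frac dq-1}A(\mu)=\int_0^\infty r^{\frac dq}v(r)\,\varphi\Big(\frac\mu r\Big)\frac{\rd r}{r},\qquad
\varphi(t):=\frac{t^{\frac dq-1}}{|1-t^2|^{1/2}}.
\]
Since $1<d/q<2$, we have $\varphi\in L^\beta(\rd t/t)$ for $1\leq\beta<2$. Young's inequality from $L^q$ to $L^{p_0}$ requires
\[
\frac1\beta=1+\frac1{p_0}-\frac1q=1-\frac{1-1/q}{d-1},
\]
and this number lies in $(1-\frac1d,1)\subset(\frac12,1)$ because $1<q<d$. By \eqref{normalization}, the right-hand side of \eqref{average} is therefore $\lesssim1$.

It remains to bound $T_0$ when $d=2$. By \eqref{kernel} and \eqref{fixed}, for $r\leq s$,
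\[
|G_0(r,s;z)|^2\lesssim\min(r,1)\min(\sqrt s,1)\leq\min(\sqrt r,1)\min(\sqrt s,1).
\]
Here $\frac32<q<2$, so $2<q'<3$, and $\min(r^{-1/2},r^{-1})$ belongs to $L^{q'}(r\,\rd r)$. H\"older's inequality and \eqref{normalization} now give
\[
\|T_0\|_{\Sch^2}\lesssim\int_0^\infty v(r)\min(r^{-1/2},r^{-1})\,r\,\rd r\lesssim1.
\]
This proves \eqref{goal}.\qed

\section{Eigenvalue sums}
At this point Theorem \ref{thm:sums} follows from \cite[Theorem 3.1]{F3}, exactly as in \cite{CK}. That result depends on \cite{BGK}, and in the range \eqref{exponents} there is a short direct argument.

\subsection{Zeros of analytic functions}
The following lemma is a form of Carleman's theorem \cite[\S3.7]{Ti}. Its proof reads off the sum of the imaginary parts of the zeros from a Blaschke product at infinity, a device familiar from trace formulas (see, e.g., \cite[Section 2]{FLS}).

\begin{lemma}\label{lem:zeros}
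Let $a\geq2$ and $M>0$. Let $f$ be analytic in $\C_+$, with $\log|f(k)|\leq M|k|^{-a}$ for all $k\in\C_+$ and $y\log|f(\I y)|\to0$ as $y\to\infty$. Then its zeros $k_j$, repeated according to their order, satisfy
\[
\sum_{|k_j|\geq2t}\im k_j\leq3Mt^{1-a}\qquad\text{for all }t>0.
\]
\end{lemma}

\begin{proof}
Replacing $f(k)$ by $f(tk)$ and $M$ by $Mt^{-a}$, we may take $t=1$. On $\Omega:=\{k\in\C_+:|k|>1\}$ we have
\[
\re\frac{4\I}{k+\I}=\frac{4(1+\im k)}{|k+\I|^2}\geq|k|^{-2}\geq|k|^{-a}.
\]
Thus $g(k):=f(k)\exp\big(-\frac{4\I M}{k+\I}\big)$ satisfies $|g|\leq1$ on $\Omega$. The function $\zeta(k):=k+1/k$ maps $\Omega$ conformally onto $\C_+$. Take finitely many of the zeros with $|k_j|\geq2$ and put $\zeta_j:=\zeta(k_j)$. By Schwarz's lemma, applied once for each zero,
\[
\log|g(k)|\leq\sum_j\log\bigg|\frac{\zeta(k)-\zeta_j}{\zeta(k)-\overline{\zeta_j}}\bigg|,\qquad k\in\Omega.
\]
Set $k=\I y$, multiply by $y$ and let $y\to\infty$. This gives $-4M\leq-2\sum_j\im\zeta_j$. Since $\im\zeta_j=(1-|k_j|^{-2})\im k_j\geq\frac34\im k_j$, the lemma follows.
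\end{proof}

\subsection{Proof of Theorem \ref{thm:sums}}
Let $V\neq0$ and write $V=W_1W_2$ with $W_2=|V|^{1/2}=|W_1|$. For $k\in\C_+$ put $B(k):=W_1(-\Delta-k^2)^{-1}W_2$. Replacing $V$ by $\tau^2V(\tau\,\cdot)$ multiplies both sides of \eqref{sums} by $\tau^{2q-d}$. We may therefore assume that $C_{q,d}\|V\|_{L^q}=1$, with $C_{q,d}$ from Theorem \ref{thm:resolvent}, and we have to show that the sum in \eqref{sums} is $\lesssim1$. By that theorem,
\begin{equation}\label{Bbound}
\|B(k)\|_{\Sch^{p_0}}^{p_0}\leq|k|^{-a},\qquad a:=p_0\Big(2-\frac dq\Big)=p_0-(d-1)>2.
\end{equation}

Let $n:=\lceil p_0\rceil$ and let $\lambda_i(k)$ be the eigenvalues of $B(k)$. The regularized determinant \cite[Chapter 9]{Si} is
\[
f(k):=\det\nolimits_n(1+B(k))=\prod_iE(\lambda_i(k)),\qquad E(\lambda):=(1+\lambda)\exp\sum_{l=1}^{n-1}\frac{(-\lambda)^l}{l}.
\]
The Birman--Schwinger principle, in the form of \cite[Lemma 3.2 and Proposition 4.1]{F3}, says that $f$ is analytic in $\C_+$ and that its zeros, repeated according to their order, are the numbers $k_j\in\C_+$ with $k_j^2=z_j$. As $-1$ is an eigenvalue of $B(k_j)$, \eqref{Bbound} forces $|k_j|\leq1$.

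We have $\big|\log|E(\lambda)|\big|\lesssim|\lambda|^{n}\leq|\lambda|^{p_0}$ for $|\lambda|\leq\frac12$, and $\log|E(\lambda)|\lesssim|\lambda|^{n-1}\lesssim|\lambda|^{p_0}$ otherwise. Moreover, $\sum_i|\lambda_i(k)|^{p_0}\leq|k|^{-a}$ by Weyl's inequality and \eqref{Bbound}. Hence $\log|f(k)|\lesssim|k|^{-a}$ throughout $\C_+$, and $\big|\log|f(k)|\big|\lesssim|k|^{-a}$ for large $|k|$. So Lemma \ref{lem:zeros} applies with $M\lesssim1$.

Finally, put $b:=p(2-\frac dq)$, so that $b>a$. Since $\delta(k^2)\leq|k^2-(\re k)^2|\leq2|k|\im k$, grouping the zeros according to $2^{-l-1}<|k_j|\leq2^{-l}$ gives
\begin{align*}
\sum_j\delta(z_j)|z_j|^{\frac b2-1}&\leq2\sum_j|k_j|^{b-1}\im k_j\\
&\leq2\sum_{l=0}^\infty2^{-l(b-1)}\sum_{|k_j|\geq2^{-l-1}}\im k_j
\lesssim\sum_{l=0}^\infty2^{-l(b-a)}\lesssim1.
\end{align*}
This proves \eqref{sums}. The last assertion of the theorem follows because, near a point of $(0,\infty)$, we have $\delta(z)=|\im z|$ and $|z|$ is bounded above and away from zero.\qed

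\end{document}
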